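\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\hat}{\widehat}
\newcommand{\hh}{\mathbb{H}^3}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title[Spectral Gaps of Hyperbolic 3-Manifolds]{Spectral Gaps of Hyperbolic 3-Manifolds: Tubes and a Relative Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first nonzero eigenvalue of the Laplace--Beltrami operator on every closed orientable hyperbolic 3-manifold satisfies $\lambda_1<38$. The previous bound, due to Bonifacio, Maz\'a\v{c} and Pal, was $47.32$, and the largest known value is about $29.22$. We apply linear programming to a relative trace formula for the periods of eigenfunctions along a closed geodesic, and we combine it with the $\log(3)/2$ tube theorem. We also show that $\lambda_1<1+4\pi^2/(\log V-5/2)^2$ for closed orientable hyperbolic 3-orbifolds of volume $V>e^{5/2}$. This lowers the asymptotic constant from $54$ to $4\pi^2$, which we prove is optimal for the linear program attached to the Selberg trace formula.
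\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hyperbolic 3-manifolds and their eigenvalues}
Let $M=\Gamma\backslash\hh$, where $\Gamma$ is a cocompact lattice in $\mathrm{PSL}_2(\mathbb{C})$. We call $M$ a hyperbolic 3-orbifold, and a hyperbolic 3-manifold if $\Gamma$ is torsion-free. In particular, all our manifolds and orbifolds are closed, connected and orientable. We write $V$ for the volume of $M$ and
$$
0=\lambda_0<\lambda_1\leq\lambda_2\leq\ldots,\qquad \lambda_j=1+t_j^2,
$$
for the eigenvalues of the Laplace--Beltrami operator $\Delta$. The question we study is how large the spectral gap $\lambda_1$ can be.

\subsection{Bounds on the spectral gap}
Bonifacio, Maz\'a\v{c} and Pal \cite[Theorem 1.2]{BMP} proved that $\lambda_1<47.32$ for all hyperbolic 3-manifolds. To our knowledge, this has remained the best universal bound. They applied linear programming to the Selberg trace formula, following Cohn--Elkies \cite{CE} and Fortier Bourque--Petri \cite{FBP}, and used the fact that the Weeks manifold has the least volume \cite{GMM}. They report that their bound appears to stay above $47$ as the space of test functions grows. The largest known gap is that of the Meyerhoff manifold, numerically $\lambda_1=29.218(5)$; see \cite{BMP} and the earlier computation in \cite{CS}.

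Our main result removes about half of the distance between these two numbers.

\begin{theorem}\label{thm:main}
Every closed orientable hyperbolic 3-manifold satisfies
$$
\lambda_1<38 .
$$
\end{theorem}

For large volume, \cite[Theorem 1.3]{BMP} gives $\lambda_1<1+(54+o(1))/(\log V)^2$. We replace $54$ by $4\pi^2\approx39.48$ and make the range explicit.

\begin{theorem}\label{thm:large}
Every closed orientable hyperbolic 3-orbifold of volume $V>e^{5/2}$ satisfies
$$
\lambda_1<1+\frac{4\pi^2}{(\log V-5/2)^2}.
$$
\end{theorem}

The final section of \cite{BMP} asks for the optimal large-volume bound on $\lambda_1$ that follows from the trace formula. Proposition~\ref{prop:optimal} below shows that no test function in their linear program gives a bound better than $1+4\pi^2/(\log V+5)^2$. Theorem~\ref{thm:large} therefore matches the best possible outcome of that method, up to the constant added to $\log V$. The analogous upper bound for surfaces is in \cite{FBP}.

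We also obtain a bound that detects short geodesics. Let $j_{1,1}=3.8317\ldots$ be the first positive zero of the Bessel function $J_1$.

\begin{theorem}\label{thm:short}
Suppose that a closed orientable hyperbolic 3-manifold of volume $V$ has a primitive closed geodesic of length $\ell$. Define $R>0$ by $\pi\ell\sinh^2R=V$. Then
$$
\lambda_1<1+\frac{j_{1,1}^2}{R^2}.
$$
\end{theorem}

We do not determine the optimal constant in Theorem~\ref{thm:main}, which may well be the gap of the Meyerhoff manifold. Corollary~\ref{cor:window} confines any manifold with $\lambda_1\geq29.2$ to the finite set defined by $V<2.85$ and $\sys(M)>V/2$, where $\sys(M)$ is the length of a shortest closed geodesic.

\subsection{Summary of the method}
The trace formula is obtained by integrating an automorphic kernel over the diagonal of $M\times M$. We integrate it instead over $C\times C$, where $C$ is a closed geodesic. The resulting identity relates the squared periods of eigenfunctions along $C$ to the distances and angles between lifts of $C$. For surfaces, this relative trace formula is worked out by Martin, McKee and Wambach \cite{MMW}, who also survey its history.

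Two features make the identity useful here. First, the volume enters only through the constant eigenfunction, and we choose a test function that removes this term. Second, by work of Gabai, Meyerhoff and N.~Thurston \cite{GMT} and Gabai and Trnkova \cite{GT}, every manifold but one contains a geodesic whose lifts are at mutual distance at least $\log3$. The geometric terms then need to be non-negative only beyond that distance. They are elliptic integral transforms of the test function, and the main analytic step reduces their positivity to a second-order differential inequality. For a polynomial times a Gaussian, this becomes the positivity of one polynomial of degree eight.

The results quoted from \cite{GMT,GT} are computer-assisted. The remaining calculations are elementary and are displayed in the text.

\subsection{Outline}
Section~\ref{sec:rtf} derives the relative trace formula, and Section~\ref{sec:pos} gives the positivity criterion for its geometric side. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:vol}, which is independent of these, proves the bounds involving the volume. Section~\ref{sec:final} discusses what remains open.

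\section{The relative trace formula}\label{sec:rtf}

\subsection{Tubes and ortholengths}
Let $C$ be a simple closed geodesic of length $\ell$ in a hyperbolic 3-manifold $M$. Fix a lift $\widetilde C\subset\hh$ and let $\Gamma_C\cong\mathbb{Z}$ be its stabilizer. For $g\in\Gamma\setminus\Gamma_C$, the lines $\widetilde C$ and $g\widetilde C$ have a common perpendicular. We denote its length by $d_g>0$, and the angle between the two lines, measured by parallel transport along it, by $\phi_g$. The numbers $d_g$ and $\sin^2\phi_g$ depend only on the double coset $[g]\in\Gamma_C\backslash\Gamma/\Gamma_C$. The geodesic $C$ is the core of an embedded open tube of radius $\rho$ exactly when $d_g\geq2\rho$ for all $g\notin\Gamma_C$.

We use the following results about tubes. They single out the manifold known as Vol3.

\begin{theorem}[\cite{GMT,GT}]\label{thm:tubes}
Let $M$ be a closed orientable hyperbolic 3-manifold.
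\begin{enumerate}
\item If $M$ is not Vol3, then some closed geodesic in $M$ is the core of an embedded tube of radius $\log(3)/2$.
\item Vol3 has volume $1.0149\ldots$. It contains a simple closed geodesic with $\ell=0.8314\ldots$ and $\min_g d_g=0.8314\ldots$.
\end{enumerate}
\end{theorem}

Part (1) is the result of \cite{GT} that completes the $\log(3)/2$ theorem of \cite{GMT}. The lengths in part (2) are the parameters of the exceptional region $X_0$ in \cite[Section 1]{GMT}, which is shown there to correspond to Vol3.

\subsection{The spectral identity}
In Sections~\ref{sec:rtf}--\ref{sec:main}, a \emph{test function} is a real even polynomial times a Gaussian $e^{-\beta x^2}$ with $\beta>0$. We put $\hat H(t)=\int_{\mathbb R}H(x)e^{-itx}dx$. Let $(\psi_j)$ be a real orthonormal basis of eigenfunctions on $M$, with periods $p_j=\int_C\psi_j$.

\begin{proposition}[Relative trace formula]\label{prop:rtf}
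For every test function $H$,
\begin{equation}\label{eq:rtf}
\frac{\ell^2}{V}\hat H(i)+\sum_{j=1}^\infty\hat H(t_j)\,p_j^2=\ell\,I(H)+\sum_{[g]\neq[1]}K_H(d_g,\phi_g),
\end{equation}
where
\begin{align}
I(H)&=-\frac1\pi\int_0^\infty\frac{H'(x)}{\sinh x}\,dx=\frac1{2\pi}\int_0^\infty\hat H(t)\,t\tanh\frac{\pi t}{2}\,dt,\label{eq:I}\\
K_H(d,\phi)&=-\int_d^\infty H'(x)A(x;d,\phi)\,dx,\label{eq:K}\\
A(x;d,\phi)&=\frac2\pi\int_0^{\pi/2}\frac{d\alpha}{\sqrt{\sinh^2d\,\cos^2\alpha+\sinh^2x\,\sin^2\alpha+\sin^2\phi}}.\label{eq:A}
\end{align}
\end{proposition}

\begin{proof}
The radial kernel $k(x)=-H'(x)/(2\pi\sinh x)$ has Selberg transform $\hat H$. The pre-trace formula \cite{EGM} therefore reads
$$
\sum_{j\geq0}\hat H(t_j)\psi_j(z)\psi_j(w)=\sum_{g\in\Gamma}k(\mathrm{dist}(z,gw)),
$$
and both sides converge absolutely and uniformly. We integrate over $C\times C$. Since $t_0=i$ and $p_0^2=\ell^2/V$, the spectral side becomes the left-hand side of \eqref{eq:rtf}.

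The elements of $\Gamma_C$ contribute $\ell\int_{\mathbb R}k(|x|)dx=\ell I(H)$. The second expression in \eqref{eq:I} follows from Fourier inversion and $\int_0^\infty\sin(tx)\csch x\,dx=\frac\pi2\tanh\frac{\pi t}2$.

Stabilizers of distinct lifts intersect trivially, so $\Gamma_C\times\Gamma_C$ acts freely on every other double coset $[g]$. Its contribution thus unfolds to the integral of $k(\mathrm{dist}(z,w))$ over $\widetilde C\times g\widetilde C$. Suppose that $w$ is at distance $r$ from $\widetilde C$, and set $Y=\sinh^2r$. By the hyperbolic Pythagorean theorem, the integral over $z\in\widetilde C$ equals
\begin{equation}\label{eq:f}
f(Y)=-\frac1\pi\int_r^\infty\frac{H'(x)\,dx}{\sqrt{\sinh^2x-Y}}.
\end{equation}
Parametrize $g\widetilde C$ by arclength $s$ from the foot of the common perpendicular, and write $d=d_g$, $\phi=\phi_g$. In the hyperboloid model one finds $Y=\sinh^2d\cosh^2s+\sin^2\phi\sinh^2s$. Changing variables from $s$ to $Y$, the contribution of $[g]$ is
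\begin{equation}\label{eq:Kf}
K_H(d,\phi)=\int_{\sinh^2d}^\infty\frac{f(Y)\,dY}{\sqrt{(Y-\sinh^2d)(Y+\sin^2\phi)}}.
\end{equation}
Insert \eqref{eq:f}, exchange the integrals, and substitute $Y=\sinh^2d\cos^2\alpha+\sinh^2x\sin^2\alpha$. This gives \eqref{eq:K} and \eqref{eq:A}.
\end{proof}

\section{Positivity of the geometric terms}\label{sec:pos}
Throughout this section, $d_0=\log3$. Thus $\sinh d_0=4/3$ and $\coth d_0=5/4$.

\subsection{Removing the angle}
We first show that $\phi=0$ is the worst case.

\begin{lemma}\label{lem:angle}
If $K_H(d,0)\geq0$ for all $d\geq d_0$, then $K_H(d,\phi)\geq0$ for all $d\geq d_0$ and all $\phi$.
\end{lemma}

\begin{proof}
Fix $d\geq d_0$ and $\phi$. Set
$$
Y_0=\sinh^2d,\qquad m(Y)=\sqrt{\frac{Y}{Y+\sin^2\phi}},\qquad F(Y)=\frac{m(Y)}{\sqrt{Y-Y_0}}.
$$
For a locally finite measure $\nu$ on $[Y_0,\infty)$, let $\mathcal A\nu(Y)=\int_{[Y_0,Y)}(Y-Y')^{-1/2}d\nu(Y')$ be its Abel transform. We have $\mathcal A^2\nu(Y)=\pi\nu([Y_0,Y))$, so $\mathcal A$ is injective. Since $m$ is non-decreasing and bounded, the same is true of
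$$
\frac1\pi\mathcal AF(Y)=\frac1\pi\int_0^1\frac{m(Y_0+v(Y-Y_0))}{\sqrt{v(1-v)}}\,dv .
$$
This function therefore equals $\nu([Y_0,Y))$ for a finite positive measure $\nu$, and $F=\mathcal A\nu$ almost everywhere. By \eqref{eq:Kf} and Fubini's theorem,
$$
K_H(d,\phi)=\int_{Y_0}^\infty\frac{f(Y)}{\sqrt Y}F(Y)\,dY=\int_{[Y_0,\infty)}K_H\big(\operatorname{arsinh}\sqrt{Y'},0\big)\,d\nu(Y')\geq0.\qedhere
$$
\end{proof}

\subsection{An estimate for the kernel}

\begin{lemma}\label{lem:kernel}
Fix $d\geq d_0$ and let $a(x)=\sinh d\cdot A(x;d,0)$. Then $a(d)=1$ and $a'(d)=-\frac12\coth d$. Moreover,
$$
a(x)-a''(x)\leq\frac78-\frac{19}{32}\csch^2d\qquad\text{for all }x\geq d.
$$
\end{lemma}

\begin{proof}
Write $y=e^u=\sinh x/\sinh d\geq1$, and put $\kappa=\csch^2d\leq9/16$ and $b=\frac78-\frac{19}{32}\kappa>0$. By \eqref{eq:A},
$$
a=e^{-u/2}N(u),\qquad N(u)=\frac1\pi\int_0^\pi\frac{d\alpha}{\sqrt{\cosh u-\sinh u\cos\alpha}}.
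$$
This is Laplace's integral for the Legendre function $P_{-1/2}(\cosh u)$. Hence $N>0$, $N(0)=1$, $N'(0)=0$ and
$$
(N'\sinh u)'=-\tfrac14N\sinh u .
$$
The values of $a(d)$ and $a'(d)$ follow. We also see that $N$ is decreasing, so that
$$
-N'(u)=\frac1{4\sinh u}\int_0^uN(v)\sinh v\,dv\geq\frac{N(u)}4\tanh\frac u2=\frac{y-1}{4(y+1)}N(u).
$$
Using the differential equation to eliminate $N''$, we obtain
$$
-\partial_ua\geq\frac{3y+1}{4(y+1)}\,a,\qquad
\partial_u^2a=-e^{-u/2}(1+\coth u)N'\geq\frac{y^2}{2(y+1)^2}\,a .
$$
Now $a''=\coth^2x\,\partial_u^2a-\csch^2x\,\partial_ua$ and $\csch^2x=\kappa/y^2$. Therefore $a-a''\leq aW$, where
$$
W=1-\frac{y^2+\kappa}{2(y+1)^2}-\frac{\kappa(3y+1)}{4y^2(y+1)}.
$$
Since $0<a\leq y^{-1/2}\leq(y+1)/(2y)$, it suffices to prove $W\leq2by/(y+1)$. After clearing denominators, this reads
$$
(8b-2)y^4+(8b-8)y^3+(5\kappa-4)y^2+4\kappa y+\kappa\geq0 .
$$
The left-hand side is affine in $\kappa$, so we need only check $\kappa=0$ and $\kappa=9/16$. At $\kappa=0$ it equals $y^2(y-1)(5y+4)\geq0$. At $\kappa=9/16$, with $y=1+z$, it equals $1/64$ times
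$$
149z^4+361z^3+113z^2-117z+18\geq361z\big(z-\tfrac14\big)^2+293z^2-140z+18 .
$$
This is positive for $z\geq0$ because $140^2<4\cdot293\cdot18$.
\end{proof}

\subsection{A differential inequality}
Define the operator
\begin{equation}\label{eq:D}
\mathcal D\Theta=\Theta''+\frac{1+0.31x^2}{2x}\,\Theta'-\Big(1-\frac{0.553}{x^2}\Big)\Theta .
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $\Theta$ be a test function such that $\Theta'(x)<0$ for all large $x$ and $\mathcal D\Theta>0$ on $[d_0,\infty)$. Then $H=\Theta''-\Theta$ satisfies $K_H(d,\phi)\geq0$ for all $d\geq d_0$ and all $\phi$.
\end{proposition}

\begin{proof}
We claim that $\Theta'<0$, and hence $\Theta>0$, on $[d_0,\infty)$. Otherwise let $x_1\geq d_0$ be the largest zero of $\Theta'$. Then $\Theta(x_1)>0$, and $\mathcal D\Theta(x_1)>0$ forces $\Theta''(x_1)>0$. This contradicts $\Theta'<0$ on $(x_1,\infty)$.

Let $d\geq d_0$. Two integrations by parts in \eqref{eq:K}, followed by Lemma~\ref{lem:kernel}, give
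\begin{align*}
\sinh d\cdot K_H(d,0)&=\Theta''(d)+\tfrac12\coth d\;\Theta'(d)+\int_d^\infty(a-a'')\Theta'\,dx\\
&\geq\Theta''(d)+\tfrac12\coth d\;\Theta'(d)-\big(\tfrac78-\tfrac{19}{32}\csch^2d\big)\Theta(d).
\end{align*}
The last line is at least $\mathcal D\Theta(d)$, provided that
\begin{equation}\label{eq:elem}
d\coth d\leq1+0.31d^2,\qquad \frac{d^2}8+\frac{19}{32}\Big(\frac d{\sinh d}\Big)^2\geq0.553 .
\end{equation}
For the first inequality, $(d\coth d-1)/d^2=\sum_{n\geq1}2/(d^2+\pi^2n^2)$ is decreasing, and it equals $0.3092\ldots$ at $d_0$. For the second, $(d/\sinh d)^2=\prod_{n\geq1}(1+d^2/\pi^2n^2)^{-2}$ is log-convex in $d^2$, so the left-hand side is convex in $d^2$. At $d_0$, its value is $\frac{235}{512}\log^23=0.5539\ldots$, and its derivative with respect to $d^2$ is $(940-855\log3)/2048>0$. This proves \eqref{eq:elem}, and Lemma~\ref{lem:angle} completes the proof.
\end{proof}

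\section{The universal bound}\label{sec:main}

\subsection{The linear program}
The next statement makes no reference to the volume or to the length of the geodesic.

\begin{proposition}\label{prop:LP}
Let $\tau>0$, and suppose that a test function $H$ satisfies
\begin{enumerate}
\item $\hat H(i)=0$, and $\hat H(t)\leq0$ for all $t\geq\tau$,
\item $I(H)>0$,
\item $K_H(d,\phi)\geq0$ for all $d\geq\log3$ and all $\phi$.
\end{enumerate}
Then $\lambda_1<1+\tau^2$ for every hyperbolic 3-manifold other than Vol3.
\end{proposition}

\begin{proof}
Apply \eqref{eq:rtf} to the geodesic from Theorem~\ref{thm:tubes}(1). The right-hand side is positive by (2) and (3). If $\lambda_1\geq1+\tau^2$, the left-hand side is non-positive by (1).
\end{proof}

\subsection{A test function}
All coefficients of polynomials in this subsection are exact. Let
\begin{align*}
Q(T)&=(T-7.4)(T-22)^2(T^3+4.5T^2+32.4T-79.6)\\
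&=T^6-46.9T^5+610.7T^4-1683.36T^3+14205.28T^2-180488T+285095.36,
\end{align*}
and denote by $Q_k$ the coefficient of $T^k$. Let $\mathrm{He}_n$ be the Hermite polynomials, defined by $\mathrm{He}_n(\xi)e^{-\xi^2/2}=(-\partial_\xi)^ne^{-\xi^2/2}$. We set
\begin{align*}
\theta(X)&=\sum_{k=0}^6(-1)^kQ_k\,\mathrm{He}_{2k}(\sqrt X)\\
&=X^6-19.1X^5-14.8X^4+270.76X^3+21441.88X^2+73746.02X+152170.8 .
\end{align*}
With $X=5x^2$ and $T=t^2/5$, our test function is
\begin{equation}\label{eq:H}
H=\Theta''-\Theta,\qquad\Theta(x)=\theta(X)e^{-X/2}.
\end{equation}
Its Fourier transform is
\begin{equation}\label{eq:Hhat}
\hat H(t)=-\sqrt{2\pi/5}\;(1+t^2)\,Q(T)\,e^{-T/2}.
\end{equation}

\begin{proposition}\label{prop:certificate}
The function \eqref{eq:H} satisfies the conditions of Proposition~\ref{prop:LP} with $\tau^2=37$.
\end{proposition}

\begin{proof}
\emph{Condition (1).} This follows from \eqref{eq:Hhat}, since $Q(T)\geq0$ for $T\geq7.4$.

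\emph{Condition (2).} Write $\tanh(\pi t/2)=1-2/(e^{\pi t}+1)$ in \eqref{eq:I}. Then $I(H)$ is a positive multiple of $E_2-E_1$, where
$$
E_1=\int_0^\infty(1+t^2)Q(T)e^{-T/2}\,t\,dt,\qquad
E_2=\int_0^\infty(1+t^2)Q(T)e^{-T/2}\,\frac{2t\,dt}{e^{\pi t}+1}.
$$
The first integral is elementary:
$$
E_1=5\sum_{k=0}^6 2^kk!\,(10k+11)\,Q_k=56913.6 .
$$
To bound the second, note that
$$
\frac{Q(T)-Q_0-Q_1T}{T^2}=T^2(T-23.45)^2+60.7975T^2-1683.36T+14205.28>0,
$$
because $1683.36^2<4\cdot60.7975\cdot14205.28$. Since $Q_1<0<Q_0$, it follows that for $T\geq0$
$$
Q(T)e^{-T/2}\geq Q_0(1-T/2)+Q_1T=285095.36-64607.136\,t^2 .
$$
The integrals $\int_0^\infty2t^n(e^{\pi t}+1)^{-1}dt$ for $n=1,3,5$ equal $\frac16$, $\frac7{60}$ and $\frac{31}{126}$. Hence
$$
E_2\geq\frac{17}{60}\cdot285095.36-\frac{457}{1260}\cdot64607.136>57344>E_1 .
$$

\emph{Condition (3).} We use Proposition~\ref{prop:criterion}. We have $\Theta'(x)=-5xS(X)e^{-X/2}$, where
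$$
S=\theta-2\theta'=X^6-31.1X^5+176.2X^4+389.16X^3+19817.32X^2-12021.5X+4678.76 .
$$
In particular, $\Theta'<0$ for large $x$. Substituting into \eqref{eq:D} gives $\mathcal D\Theta=x^{-2}P(X)e^{-X/2}$, with
$$
P(X)=(0.969X^2-1.5X)S(X)-2X^2S'(X)-(0.2X-0.553)\theta(X).
$$
Since $5\log^23=6.0347\ldots$, it suffices to show that $P(6+z)>0$ for $z\geq0.034$. Expanding,
\begin{align*}
P(6+z)={}&0.969z^8+2.6761z^7-331.595z^6-3543.93386z^5+21288.86688z^4\\
&+530044.8235z^3+2948564.197z^2+5324705.77298z-181760.15196 .
\end{align*}

Suppose first that $0.034\leq z\leq8$. The two negative non-constant terms are dominated by the cubic term, since $332\cdot8^3+3544\cdot8^2<530044$. Thus
$$
P(6+z)\geq2948564\cdot0.034^2+5324705\cdot0.034-181761>0 .
$$

For $z\geq8$ we use the identity
\begin{equation}\label{eq:division}
P(6+z)=U(z)(z-16)^2+3252588.9973\,(z-16)+6955246.47364,
\end{equation}
in which
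\begin{align*}
U(z)={}&0.969z^6+33.6841z^5+498.2322z^4+3776.36694z^3\\
&+14585.16576z^2+30020.19118z+175407.8802 .
\end{align*}
Here $U(z)\geq3776\cdot8^3>10^6$. Replacing $U$ by $10^6$ in \eqref{eq:division} leaves a quadratic in $z-16$ with negative discriminant, because $3252589^2<4\cdot10^6\cdot6955246$. Hence $P(6+z)>0$ in this range too.
\end{proof}

\subsection{The exceptional manifold}
The tube in Vol3 is too thin for Proposition~\ref{prop:LP}. In this case, however, we know two of the geometric terms, and they are large enough to give the same bound.

\begin{proposition}\label{prop:vol3}
Vol3 satisfies $\lambda_1<38$.
\end{proposition}

\begin{proof}
Let $C$ be the geodesic from Theorem~\ref{thm:tubes}(2). Then $\ell<0.8315$ and $V>1.0149$, and some $g\notin\Gamma_C$ has $d_g=d_{g^{-1}}<0.8315$. The double cosets $[g]$ and $[g^{-1}]$ are distinct. Otherwise some element of $\Gamma$ would exchange $\widetilde C$ and $g\widetilde C$. It would then fix the midpoint of their common perpendicular, which is impossible in a torsion-free group.

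Put $\beta=7.4$, $X=\beta x^2$ and $c=\sqrt{2\pi/\beta}$. We take
$$
H(x)=(4+X)e^{-X/2},\qquad\hat H(t)=c\,(5-t^2/\beta)\,e^{-t^2/(2\beta)} .
$$
Then $\hat H(t)\leq0$ for $t^2\geq37$. Also $-H'(x)=\beta x(2+X)e^{-X/2}\geq0$ for $x\geq0$, so every term $K_H$ in \eqref{eq:rtf} is non-negative.

The constant eigenfunction contributes
$$
\frac\ell V\hat H(i)=\frac\ell V\,c\,(5+1/\beta)\,e^{1/(2\beta)}<4.148 .
$$
Using $x/\sinh x\geq1-x^2/6$ in the first expression for $I(H)$, we find
$$
I(H)\geq\frac c{2\pi}\Big(3\beta-\frac56\Big)>3.133 .
$$
Finally, \eqref{eq:A} gives $A(x;d,\phi)\geq1/\cosh x\geq e^{-x^2/2}$ for $x\geq d$. If $d<0.8315$, then $\beta d^2<5.117$, and so
$$
K_H(d,\phi)\geq\frac12\int_{5.117}^\infty(2+X)e^{-21X/37}dX>0.428 .
$$
We divide \eqref{eq:rtf} by $\ell$ and keep only $[g]$ and $[g^{-1}]$ in the sum over double cosets. This gives
$$
\frac1\ell\sum_{j\geq1}\hat H(t_j)p_j^2>3.133+\frac{2\cdot0.428}{0.8315}-4.148>0 .
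$$
Hence $t_j^2<37$ for some $j\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:LP} and~\ref{prop:certificate} cover every manifold except Vol3, and Proposition~\ref{prop:vol3} covers Vol3.
\end{proof}

\section{Bounds in terms of the volume}\label{sec:vol}

\subsection{A comparison lemma}
Theorems~\ref{thm:large} and~\ref{thm:short} both come from the lemma below. Its trial function, a radial Neumann eigenfunction minus its boundary value, is borrowed from Yudin's work on spherical designs \cite{Yudin}; compare \cite[Section 6]{CE}.

We consider two covers $M_0\to M$. In the first, $M$ is an orbifold, $M_0=\hh$, and $r$ is the distance to a point. In the second, $M$ is a manifold with a primitive closed geodesic $C$, not necessarily simple, $M_0=\Gamma_C\backslash\hh$, and $r$ is the distance to the core geodesic of $M_0$. For $\lambda>0$, let $u(r)$ be the smooth radial solution of $\Delta u=\lambda u$ on $M_0$ with $u(0)=1$.

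\begin{lemma}\label{lem:compare}
Suppose that $u'$ has a positive zero. Let $r_\lambda$ be the first one, and let $B=\{r<r_\lambda\}\subset M_0$. If $\vol(B)<V$, then $\lambda_1<\lambda$.
\end{lemma}

\begin{proof}
The function $u$ decreases on $[0,r_\lambda]$, and $\lambda\int_Bu=\int_B\Delta u=0$. Thus $c=-\lambda u(r_\lambda)$ is positive. The function $v=(u-u(r_\lambda))\mathbf 1_B$ is non-negative and $C^{1,1}$, and it satisfies $(\lambda-\Delta)v=c\mathbf 1_B$.

Let $F$ and $n$ be the functions on $M$ obtained by summing $v$ and $\mathbf 1_B$ over the sheets of the cover. Then $(\lambda-\Delta)F=cn$, and integration gives $\lambda\int_MF=c\vol(B)$. Since $n$ is integer-valued, $n\geq1$ wherever $F>0$. If $F_0$ denotes $F$ minus its mean, we obtain
$$
\int_M\big(\lambda F_0^2-|\nabla F_0|^2\big)=c\int_MnF-\frac\lambda V\Big(\int_MF\Big)^2\geq c\Big(1-\frac{\vol(B)}V\Big)\int_MF>0 .
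$$
The lemma follows from the variational characterization of $\lambda_1$.
\end{proof}

\subsection{Large volume}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $M_0=\hh$ and $\lambda=1+t^2$ with $t>0$, so that $u=\sin(tr)/(t\sinh r)$. The first positive critical point of $u$ satisfies $tr_\lambda\in(\pi,3\pi/2)$ and
\begin{equation}\label{eq:crit}
tr_\lambda=\pi+\arctan(t\tanh r_\lambda).
\end{equation}
In particular, $r_\lambda<\pi/t+1$. With the choice $2\pi/t=\log V-5/2$, we get
$$
\vol(B)=\pi(\sinh2r_\lambda-2r_\lambda)<\frac\pi2e^{2\pi/t+2}=\frac{\pi}{2\sqrt e}V<V .
$$
Lemma~\ref{lem:compare} now applies.
\end{proof}

The linear program of \cite[Section 7]{BMP} proves $\lambda_1<1+\tau^2$ at volume $V$ by exhibiting an even function $H$ with
\begin{equation}\label{eq:selbergLP}
H\geq0,\qquad\hat H(t)\leq0\ \text{ for }t\geq\tau,\qquad\hat H(i)<-\frac V{2\pi}H''(0).
\end{equation}
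We show that the constant $4\pi^2$ cannot be improved in this way. The argument is an averaged form of the Poisson summation obstruction familiar from sphere packing bounds \cite{CE}.

\begin{proposition}\label{prop:optimal}
Let $V\geq1$ and $\tau>0$. Let $H\in C^2(\mathbb R)$ be even, with $H''$ bounded and $\int_{\mathbb R}|H(x)|\cosh x\,dx<\infty$. If $H$ satisfies \eqref{eq:selbergLP}, then $\tau>2\pi/(\log V+5)$.
\end{proposition}

\begin{proof}
Convolution with a sufficiently narrow Gaussian preserves \eqref{eq:selbergLP}, so we may assume that $H$ is a Schwartz function. Put $L=2\pi/\tau$. We may assume $L\geq5$, since otherwise there is nothing to prove. For $s\in[L-1,L]$, Poisson summation gives
$$
H''(0)+2\sum_{m\geq1}H''(ms)=-\frac1s\sum_{n\in\mathbb Z}\Big(\frac{2\pi n}s\Big)^2\hat H\Big(\frac{2\pi n}s\Big)\geq0 .
$$
We average this against the probability density $\chi(s)=30(L-s)^2(s-L+1)^2$ on $[L-1,L]$. Both $\chi$ and $\chi'$ vanish at the endpoints, and $\chi''\leq60$. Integrating by parts twice and using $H\geq0$, we find
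$$
-H''(0)\leq2\sum_{m\geq1}\frac1{m^2}\int_{L-1}^L\chi''(s)H(ms)\,ds\leq120\,\zeta(3)\int_{L-1}^\infty H(x)\,dx\leq120\,\zeta(3)\,e^{1-L}\hat H(i).
$$
Together with the last condition in \eqref{eq:selbergLP}, this yields $e^{L-1}<60\zeta(3)V/\pi<23V$. Hence $L<\log V+5$.
\end{proof}

\subsection{Short geodesics}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Take $M_0=\Gamma_C\backslash\hh$ and $\lambda=1+t^2$ with $t=j_{1,1}/R$. The radial equation is $u''+2\coth(2r)u'+\lambda u=0$. It follows that $w=\sqrt{\sinh2r}\;u'$ solves
$$
w''+\big(t^2-3\csch^22r\big)w=0 .
$$
On the other hand, $\sqrt r\,J_1(tr)$ solves the same equation with $3\csch^22r$ replaced by the larger function $3/(4r^2)$. Both solutions vanish like $r^{3/2}$ at the origin, so Sturm comparison gives $r_\lambda<j_{1,1}/t=R$. Thus $\vol(B)=\pi\ell\sinh^2r_\lambda<V$, and Lemma~\ref{lem:compare} applies.
\end{proof}

\begin{corollary}\label{cor:window}
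A closed orientable hyperbolic 3-manifold with $\lambda_1\geq29.2$ satisfies $V<2.85$ and $\sys(M)>V/2$. There are only finitely many such manifolds.
\end{corollary}

\begin{proof}
Take $t^2=28.2$ in \eqref{eq:crit}. Inserting $r_\lambda<3\pi/(2t)<0.89$ on the right-hand side gives $r_\lambda<0.839$. By Lemma~\ref{lem:compare}, $V\leq\pi(\sinh1.678-1.678)<2.85$. For a shortest geodesic, Theorem~\ref{thm:short} gives $R<j_{1,1}/\sqrt{28.2}<0.722$, so $V/\sys(M)=\pi\sinh^2R<2$. Since $V>0.94$ by \cite{GMM}, the injectivity radius is bounded below. Finiteness then follows from Cheeger's finiteness theorem and Mostow rigidity.
\end{proof}

\section{Final remarks}\label{sec:final}
Apart from the case of Vol3, the proof of Theorem~\ref{thm:main} uses only one geometric fact, the existence of a tube of radius $\log(3)/2$. Rough, non-rigorous optimization suggests that test functions of higher degree in Proposition~\ref{prop:LP} would lower the constant $38$ only slightly. Two other sources of information may help more:
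\begin{enumerate}
\item A larger tube radius, valid outside an explicit list of manifolds, would relax condition (3) of Proposition~\ref{prop:LP}. The listed manifolds could then be treated individually, as Vol3 was.
\item The identity \eqref{eq:rtf} sees only pairs of lifts of $C$. It does not record that the neighbours of a given lift must also keep their distance from one another. Such constraints on triples would lead to a semidefinite program.
\end{enumerate}

The statement one would most like to have is left open.

\begin{problem}
Does the Meyerhoff manifold maximize $\lambda_1$ among closed orientable hyperbolic 3-manifolds?
\end{problem}

Granting the numerical value of its gap, Corollary~\ref{cor:window} shows that an enumeration of the manifolds with $V<2.85$ and $\sys(M)>V/2$ would reduce this question to finitely many eigenvalue computations.

\end{document}
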